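# Sharply adaptive confidence bands and the cost of self-similarity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Honest confidence bands can adapt to the smoothness of a self-similar function, but the known constructions are optimal only up to unspecified constants. In the white noise model, we give a band which is honest at every sample size, and whose worst-case radius over each self-similar Hölder class is within a factor $1+o(1)$ of that of any honest competitor.

We also determine the cost of the self-similarity parameters $\varepsilon$ and $\rho$: they inflate the Hölder norm $M$ to $M\varepsilon^{1-2\rho}$. Our explicit bounds on the optimal radius differ by at most a factor of two, and agree in the limit as $\varepsilon^{2\rho-1}$ tends to zero or one.

Finally, for every model defined through the largest wavelet coefficient at each level, we give finite-sample upper and lower bounds on the radius, and a necessary and sufficient condition for adaptation. This yields the exact trade-off between the size and the spacing of the significant levels.

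## 1 Introduction

Let an unknown function $f:[0,1]\to\mathbb R$ be observed in white noise,
$$dY_t=f(t)\,dt+n^{-1/2}dB_t .$$
A *confidence band* is a set $C_n=\{g:\|g-\hat f_n\|_\infty\le R_n\}$, whose centre and radius depend on the data. It is *honest* over a family $\mathcal F$, at level $1-\gamma$, if
$$\limsup_n\ \sup_{f\in\mathcal F}\mathbb P_f(f\notin C_n)\le\gamma. \tag{1.1}$$
When $f$ belongs to a Hölder ball $C^s(M)$, we would like $R_n$ to be of the minimax order
$$r_n(s):=(n/\log n)^{-s/(2s+1)},$$
without our having to know $s$ or $M$. By Low (1997), this cannot be achieved over whole Hölder balls.

Following Picard and Tribouley (2000), Giné and Nickl (2010) showed that adaptation becomes possible for self-similar functions. Bull (2012) weakened their condition, asking only that each block of resolution levels $[j,\rho j]$ contain a wavelet coefficient of at least $\varepsilon$ times the largest permitted size. His main theorem gives a band satisfying (1.1) over all such functions, with $s\in(0,s_{\max}]$ and $M>0$ unknown, and with radius at most a constant times
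$$\frac{M^{1/(2s+1)}}{2^s-1}\,r_n(s).$$
The constant is not optimised; the proof gives one containing a factor of at least $\varepsilon^{-2\rho(2s_{\max}+1)}$.

Later work has provided bootstrap bands (Chernozhukov, Chetverikov and Kato, 2014), locally adaptive bands (Patschkowski and Rohde, 2019), and analogues in $L^2$ (Nickl and Szabó, 2016). The closest result to ours is that of Armstrong (2021). Under the Giné–Nickl condition, with $s$ and $M$ in compact ranges, he showed that the optimal radius carries a penalty of order $\varepsilon^{-1/(2s+1)}$. His upper and lower bounds differ by an unspecified factor, and he left open the problem of matching bounds under weaker conditions, including Bull's.

We improve on these results in three ways.

Firstly, we construct a band for Bull's classes which is optimal *including the constant*. For every $s$ and $M$, its radius is asymptotically no larger than that of any honest band, even one designed for that $s$ and $M$. Its coverage holds for every $n$, and it does not need the numerically verified assumption on the wavelet basis used by Bull.

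Secondly, we show that the optimal radius has order
$$\frac{(M\varepsilon^{1-2\rho})^{1/(2s+1)}}{2^s-1}\,r_n(s), \tag{1.2}$$
with constants depending only on the basis and $s_{\max}$. Armstrong's exponent corresponds to $\rho=1$. We locate the constant explicitly within a factor of two, and find its exact limit as $\varepsilon^{2\rho-1}\to0$ or $1$.

Thirdly, we characterise the models in which adaptation is possible. Hoffmann and Nickl (2011) did so for finitely many smoothness classes, and asked for necessary and sufficient conditions over a continuous scale. Bull showed that, for fixed $\varepsilon$, his blocks cannot be made longer. We give a necessary and sufficient condition for every model defined through the levelwise maxima of the wavelet coefficients. It shows that much longer blocks are allowed if $\varepsilon$ tends to one along the levels, and says exactly how fast it must do so.

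Our results are for the white noise model, and our constants refer to the wavelet form of the Hölder norm. The band is defined by inverting a test, and we do not study its computation.

Section 2 introduces the function classes, and Section 3 contains the main results. The proofs are in Appendices A–E.

## 2 Self-similar functions and profiles

We work with an orthonormal basis $(\psi_{j,k})_{j\ge j_0}$ of $L^2([0,1])$, where $j_0\ge1$. For $j>j_0$ we have $0\le k<2^j$. Level $j_0$ also holds the scaling functions, and has $0\le k<2^{j_0+1}$.

**Assumption 2.1.** There are $K\in\mathbb N$, $\tau>0$, and a continuous function $\psi$ supported in $[-K,K]$, such that:

1. each $\psi_{j,k}$ is continuous, and $\sum_k|\psi_{j,k}|\le\tau2^{j/2}$; and
2. for $j>j_0$, $\psi_{j,k}$ is supported in $2^{-j}[k-K,k+K]$, and equals $\tilde\psi_{j,k}:=2^{j/2}\psi(2^j\cdot-k)$ if $K\le k<2^j-K$.

This holds for the bases of Cohen, Daubechies and Vial (1993) used by Bull. We take $\tau$ large enough that the bound in part 1 also holds for the $\tilde\psi_{j,k}$, $j,k\in\mathbb Z$.

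The *profile* of $f=\sum\beta_{j,k}(f)\psi_{j,k}$ is the sequence $p_j(f):=\max_k|\beta_{j,k}(f)|$. Writing $\|p\|_*:=\sum_j2^{j/2}|p_j|$, we have
$$\|f\|_\infty\le\tau\|p(f)\|_*. \tag{2.1}$$

Given $s,M>0$, set $e_j:=M2^{-j(s+1/2)}$, and let $C^s(M)$ be the set of $f$ with $p_j(f)\le e_j$ for all $j$. Fix $s_{\max}>0$, $\varepsilon\in(0,1)$ and $\rho\in\mathbb N$. For $s<s_{\max}$, Bull's *self-similar* class $C_0^s(M)$ consists of the $f\in C^s(M)$ with
$$\max_{j\le l\le\rho j}\ p_l(f)/e_l\ge\varepsilon\qquad\text{for all }j\ge j_0. \tag{2.2}$$
For $s=s_{\max}$, (2.2) is imposed only at $j=j_0$. (One may also leave the coarsest level unweighted, taking $e_{j_0}=M$. The function $D$ in our proofs is then evaluated at $0$ on that level, and nothing else changes.) We set
$$\mathcal F_0:=\bigcup_{s\in(0,s_{\max}],\ M>0}C_0^s(M).$$

Self-similarity lets us extrapolate from coarse levels to fine ones. The next two results show that the loss in doing so is described exactly by
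$$M_*:=M\varepsilon^{1-2\rho},\qquad e_j^*:=M_*2^{-j(s+1/2)}.$$
In both, $s\in(0,s_{\max}]$ and $M>0$ are fixed, and $J\to\infty$.

**Proposition 2.2.** Given $\xi_J\to0$, there is a sequence $\zeta_J\to0$ with the following property, for large $J$. If $f\in C_0^s(M)$ and $g\in\mathcal F_0$ satisfy $|p_l(f)-p_l(g)|\le\xi_Je_l$ for all $l\le J-\sqrt J$, then
$$p_j(g)\le e_j^*\,2^{\zeta_J(1+|j-J|)}\qquad\text{for all }j\ge J-\sqrt J .$$

**Proposition 2.3.** For large $J$, there are $s'\in(0,s)$, $M'>0$, $f^0\in C_0^s(M)$ and $g^0\in C_0^{s'}(M')$ such that:

1. the coefficients of $f^0$ and $g^0$ vanish for $k\ne0$;
2. $\|f^0-g^0\|_2^2\le2^{1-\sqrt J}(e_J^*)^2$; and
3. $M'2^{-j(s'+1/2)}/e_j^*\to1$ when $j-J$ stays bounded.

To express our constants, we use a modulus of continuity, of the kind which governs exact sup-norm estimation (Korostelev, 1993; Donoho, 1994):
$$\omega_s(B,\delta):=\sup\Big\{\Big\|\sum v_{j,k}\tilde\psi_{j,k}\Big\|_\infty:\ |v_{j,k}|\le B2^{-j(s+1/2)},\ \sum v_{j,k}^2\le\delta^2\Big\}.$$
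The supremum is over finite sums with $j,k\in\mathbb Z$. The modulus is nondecreasing in each argument, and $\omega_s(cB,c\delta)=c\,\omega_s(B,\delta)$.

**Proposition 2.4.** With constants depending only on $\psi$,
$$\omega_s(B,\delta)\asymp\frac{B^{1/(2s+1)}\delta^{2s/(2s+1)}}{1-2^{-s}}.$$

## 3 Self-similarity and sharp adaptation

We call a sequence $t_n$ *attainable* at $(s,M)$ if some band, honest over $\mathcal F_0$ at some positive level, has radius $R_n'$ satisfying
$$\sup_{f\in C_0^s(M)}\mathbb P_f(R_n'>t_n)\to0.$$
That band may be chosen with knowledge of $s$ and $M$. Our main result is that one band does as well as all of these.

**Theorem 3.1.** Fix $\gamma\in(0,1)$. There is a band $C_n=C_n(\gamma,s_{\max},\varepsilon,\rho)$, with radius $R_n$, such that:

1. $\mathbb P_f(f\notin C_n)\le\gamma$ for every $n$ and every $f\in\mathcal F_0$; and
2. for every $s\in(0,s_{\max}]$, $M>0$, $\eta>0$, and every $t_n$ attainable at $(s,M)$,
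$$\sup_{f\in C_0^s(M)}\mathbb P_f\big(R_n>(1+\eta)t_n\big)\to0.$$

We next describe which radii are attainable.

**Theorem 3.2.** Fix $s\in(0,s_{\max}]$, $M>0$ and $\eta>0$, and set
$$\delta_n:=\sqrt{\frac{2\log n}{(2s+1)n}}.$$

1. The sequence $(1+\eta)\,\omega_s(M_*,\delta_n)$ is attainable at $(s,M)$.
2. There is $c>0$, depending only on $s$, $\eta$ and the basis, such that $(1+\eta)\,\omega_s(M_*,\delta_n/2)$ is attainable at $(s,M)$ whenever $\varepsilon^{2\rho-1}\le c$.
3. Every sequence attainable at $(s,M)$ satisfies
$$t_n\ge(1-o(1))\max\big\{\omega_s(M_*,\delta_n/2),\ \omega_s(M,\delta_n)\big\}.$$

By homogeneity, $\omega_s(M_*,\delta_n)$ exceeds the maximum in part 3 by a factor of at most $\min(2,\varepsilon^{1-2\rho})$. Proposition 2.4 then gives the order (1.2). In particular, the factor $1/(2^s-1)$ in Bull's bound cannot be removed.

When $\varepsilon^{2\rho-1}$ is small, parts 2 and 3 identify the optimal radius as $\omega_s(M_*,\delta_n/2)$, to any prescribed relative accuracy. The halving of $\delta_n$ has a simple explanation. A rough function which imitates a much smoother one can have large coefficients in only a few places, and those places need a smaller correction for multiplicity. For intermediate values of $\varepsilon^{2\rho-1}$ our band is still optimal, but we do not have a closed form for its radius.

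We now go beyond self-similarity. A *profile model* is a family $\mathcal F=\{f:p(f)\in\mathcal P\}$, where $\mathcal P$ is any Borel set of nonnegative sequences with $\|p\|_*<\infty$. Examples include Hölder balls and $\mathcal F_0$. Define
$$\Delta(p,q):=\sup_j\frac{|p_j-q_j|}{\sqrt j},\qquad W(q,t):=\sum_j2^{j/2}\min(q_j,t\sqrt j),$$
$$\Omega(p,t):=\sup\{W(q,t):q\in\mathcal P,\ \Delta(p,q)\le t\}.$$
The quantity $\Omega$ plays the role which the between-class modulus of Cai and Low (2004) plays for linear functionals. No convexity of $\mathcal P$ is needed.

**Theorem 3.3.** Let $\mathcal F$ be a profile model, $\gamma\in(0,1)$ and $n\ge1$.

1. There is a band with coverage at least $1-\gamma$ on $\mathcal F$ such that, for all $\eta\in(0,1)$ and $f\in\mathcal F$,
$$\mathbb P_f\big(R_n>2\tau\,\Omega(p(f),C/\sqrt n)\big)\le\eta,$$
where $C$ depends only on $\gamma$ and $\eta$.
2. For each $\eta>0$ there is $c>0$, depending only on $\eta$ and the basis, such that every band with coverage at least $1-\gamma$ on $\mathcal F$ satisfies
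$$\sup_{f:\,p(f)=p}\mathbb P_f(R_n>r)\ge1-2\gamma-\eta$$
for all $p\in\mathcal P$ and $r<c\,\Omega(p,c/\sqrt n)$.

Suppose now that $\mathcal P$ is a union of sets $\mathcal P(s,M)$, each consisting of profiles of functions in $C^s(M)$. Fix $\gamma\in(0,\frac12)$. We say the model *admits adaptation* if some band satisfies (1.1), and has $R_n=O_{\mathbb P}(r_n(s))$ uniformly over $p(f)\in\mathcal P(s,M)$, for each $(s,M)$. Write $\chi_s(t):=(t^2\log(1/t))^{s/(2s+1)}$.

**Corollary 3.4.** The following are equivalent.

1. The model admits adaptation.
2. For each $(s,M)$, $\sup_{p\in\mathcal P(s,M)}\Omega(p,t)=O(\chi_s(t))$ as $t\to0$.
3. For each $(s,M)$, there are $C,t_0>0$ such that
$$\|p-q\|_*\le C\chi_s(\Delta(p,q))$$
whenever $p\in\mathcal P(s,M)$, $q\in\mathcal P$ and $0<\Delta(p,q)\le t_0$.

As an application, we let both self-similarity parameters vary with the level. Let $\varepsilon_j\in(0,1)$ be monotone, and let $\rho_j\in\mathbb N$ be nondecreasing, with $\rho_{2j}\le A\rho_j$ for a constant $A$. Define $C_1^s(M)$ by replacing $(\varepsilon,\rho)$ in (2.2) with $(\varepsilon_j,\rho_j)$.

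**Theorem 3.5.** The model $\bigcup_{s\in(0,s_{\max}),\,M>0}C_1^s(M)$ admits adaptation if and only if
$$\sup_j\ \rho_{j\rho_j}\log(1/\varepsilon_j)<\infty. \tag{3.1}$$

For constant $\varepsilon_j$, (3.1) says that $\rho_j$ is bounded. Necessity in that case is due to Bull, who proved it even for dishonest bands and known $M$.

In general, however, the significant levels need not be geometrically spaced. If $\rho_j=\lceil j^u\rceil$ and $\varepsilon_j=\exp(-j^{-v})$, with $u,v>0$, then adaptation is possible exactly when $v\ge u(u+1)$. These models contain the functions $\sum_ie_{j_i}\psi_{j_i,0}$ with $j_{i+1}=(j_i+1)\rho_{j_i+1}$, which lie outside $\mathcal F_0$ for every choice of $\varepsilon$ and $\rho$.

## A Results on self-similarity

Given two pairs $(s,M)$ and $(s',M')$, write $e'_l:=M'2^{-l(s'+1/2)}$ and
$$D(l):=\log_2(e'_l/e_l)=\log_2(M'/M)+(s-s')l.$$
Suppose $p\le e$, $q\le e'$ and $|p_l-q_l|\le\xi e_l$, with $\xi<\varepsilon$. Then
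$$p_l\ge\varepsilon e_l\ \Rightarrow\ D(l)\ge\log_2(\varepsilon-\xi),\qquad q_l\ge\varepsilon e'_l\ \Rightarrow\ D(l)\le\log_2\frac{1+\xi}{\varepsilon}. \tag{A.1}$$
Set $L:=\log_2(1/\varepsilon)$. Like Bull, we compare the first block of levels with a late one.

*Proof of Proposition 2.2.* Let $g\in C_0^{s'}(M')$. It suffices to show that $D(j)\le(2\rho-1)L+\zeta_J(1+|j-J|)$. All $o(1)$ terms below are independent of $f$ and $g$.

If $s'\ge s$, then $D$ is nonincreasing. Applying (A.1) to the first block of $g$ gives $D(j)\le L+o(1)$ for $j\ge\rho j_0$, which is enough.

If $s'<s$, then $D$ is increasing. Also $s'<s_{\max}$, so $g$ satisfies (2.2) at $i:=\lfloor(J-\sqrt J)/\rho\rfloor$. Applying (A.1) to this block of $g$, and to the first block of $f$, gives
$$D(i)\le L+o(1),\qquad D(\rho j_0)\ge-L-o(1).$$
The slope of $D$ is thus at most $\sigma_J:=(2L+o(1))/(i-\rho j_0)$. For $j\ge i$,
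$$D(j)\le L+o(1)+(J-i)\sigma_J+(j-J)\sigma_J.$$
As $(J-i)\sigma_J\to2(\rho-1)L$ and $\sigma_J\to0$, the result follows. ∎

Given $D$ and a level $T$, we define the profiles *spliced at $T$* by
$$p_l:=\min(e_l,e_l'),\qquad q_l:=\begin{cases}p_l,&l<T,\\ e_l',&l\ge T.\end{cases} \tag{A.2}$$

*Proof of Proposition 2.3.* Let $T:=\lceil J+\sqrt J\rceil$, $i:=\lceil T/\rho\rceil$, $M':=\varepsilon M$ and $s':=s-2L/i$, so that $D(l)=-L+2Ll/i$. With $p,q$ as in (A.2), set $f^0:=\sum p_l\psi_{l,0}$ and $g^0:=\sum q_l\psi_{l,0}$.

Since $D\ge-L$, we have $p_l\ge\varepsilon e_l$ for all $l$, so $f^0\in C_0^s(M)$. For $j\le i$ we have $D(j)\le L$, so $q_j\ge\varepsilon e_j'$. For $j>i$ we have $\rho j\ge T$, so $q_{\rho j}=e'_{\rho j}$. Hence $g^0\in C_0^{s'}(M')$.

As $D(T)\le(2\rho-1)L$,
$$\|f^0-g^0\|_2^2\le2(e_T')^2\le2(e_T^*)^2\le2^{1-\sqrt J}(e_J^*)^2.$$
Finally, $D(j)\to(2\rho-1)L$ when $j-J$ is bounded. ∎

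The next lemma aligns wavelets from different levels.

**Lemma A.1.** Let $b_j\ge0$, $j\ge J$, satisfy $S:=\sum_{j\ge J}2^{j/2}b_j<\infty$. There is a finite sum $v=\sum b_j\tilde\psi_{j,k_j}$, over distinct levels $j\ge J$, such that the intervals $2^{-j}[k_j-K,k_j+K]$ have a common point, and $\|v\|_\infty\ge cS$. Here $c>0$ depends only on $\psi$.

*Proof.* Choose a closed interval $U$, of length in $(0,1]$, on which $\psi$ has constant sign and $|\psi|\ge c_0>0$. Choose $r\in\mathbb N$ with $2^r|U|\ge2$. Then every interval $2^{-j}(k+U)$ contains one of the form $2^{-j-r}(k'+U)$.

Some finite set of levels, all congruent modulo $r$, carries at least $S/(2r)$ of the sum. On these levels, choose the $k_j$ so that the intervals $2^{-j}(k_j+U)$ are nested. At a common point, $|v|\ge c_0S/(2r)$. ∎

*Proof of Proposition 2.4.* Define $y\in\mathbb R$ by $B2^{-y(s+1/2)}=\delta$, so that $2^{y/2}\delta=B^{1/(2s+1)}\delta^{2s/(2s+1)}$. Then
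$$\omega_s(B,\delta)\lesssim\sum_{j\in\mathbb Z}2^{j/2}\min(\delta,B2^{-j(s+1/2)})\le2^{y/2}\delta\Big(4+\frac1{1-2^{-s}}\Big).$$
For the lower bound, apply Lemma A.1 with $J=\lfloor y\rfloor$ and $b_j=\frac12\delta2^{-(j-J)(s+1/2)}$. ∎

## B Constructing the band

We test each candidate $g$ in a profile model $\mathcal F$, and take the smallest band containing those accepted. Multiscale tests are inverted in this way by Dümbgen (2003). Our correction for multiplicity depends on the candidate, a feature shared with the selective inference procedure of Zrnic and Fithian (2024).

Write $\hat\beta_{j,k}:=\int\psi_{j,k}\,dY=\beta_{j,k}(f)+n^{-1/2}Z_{j,k}$, where the $Z_{j,k}$ are independent standard normal. Choose $\kappa$ so that $\sum_{j\ge1}2^{j+2}e^{-\kappa^2j/2}\le\gamma/2$. The first test requires
$$|\hat\beta_{j,k}-\beta_{j,k}(g)|\le\kappa\sqrt{j/n}\qquad\text{for all }j,k. \tag{T1}$$
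This test gives the correct order of the radius. Two more are needed for the constant.

**Windows, cells and groups.** For integers $a>j_0$ and $h\ge1$, the *window* $(a,h)$ consists of the levels $a\le j\le a+2h$. For $0\le i<2^a$, *cell* $i$ is the interval $I_i:=2^{-a}[i,i+1]$, together with the index set
$$\Lambda_i:=\{(j,k):a\le j\le a+2h,\ |2^{a-j}k-i|\le K+1\}.$$
Every basis function in the window which does not vanish on $I_i$ has its index in $\Lambda_i$.

Set $Q:=2K+3$, and call cell $i$ *interior* if $Q\le i<2^a-Q$. Interior cells involve only functions $\tilde\psi_{j,k}$ with $k\neq0$, and we identify their index sets by translation. We divide the interior cells into *groups* according to $i$ modulo $Q$. Each other cell forms a group by itself. There are at most $3Q$ groups, and within a group the sets $\Lambda_i$ are disjoint.

Consider a group of $m$ cells, each with $d$ indices, and define vectors in $\mathbb R^d$,
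$$X_i:=\sqrt n\,(\hat\beta_{j,k})_{\Lambda_i},\qquad\theta_i(g):=\sqrt n\,(\beta_{j,k}(g))_{\Lambda_i}.$$
Under $\mathbb P_g$, the $X_i$ are independent $N(\theta_i(g),I)$. Set
$$\alpha:=\frac{\gamma}{12Qa^22^h},\qquad V:=\frac{(10a^2)^d}{\alpha}.$$
The remaining tests are applied to a group only if all its vectors $\theta_i(g)$ lie in $[-a,a)^d$.

**The second test.** Partition $[-a,a)^d$ into unit cubes. Let $N_i(g)$ be the number of cells $i'$ in the group for which $\theta_{i'}(g)$ lies in the same cube as $\theta_i(g)$. With $|\cdot|$ the Euclidean norm, we require
$$|X_i-\theta_i(g)|\le\sqrt d+\sqrt{2\log(VN_i(g))}\qquad\text{for all }i\text{ in the group}. \tag{T2}$$

**The third test.** Let $\phi$ be the standard normal density on $\mathbb R^d$, and let $H^2(u,u'):=\int(\sqrt u-\sqrt{u'})^2$ be the squared Hellinger distance. Let $G_g^\lambda$ be the empirical distribution of the $\lambda\theta_i(g)$ over the group. Set $\lambda_a:=(1-1/a)^{1/2}$, and let $\hat u$ be the average of the $N(\lambda_aX_i,a^{-1}I)$ densities. We require
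$$H^2(\hat u,\ G_g^{\lambda_a}*\phi)\le V/m. \tag{T3}$$

**The band.** Let $S_n$ be the set of $g\in\mathcal F$ which pass (T1), and pass (T2) and (T3) wherever they apply, in all windows and groups. Set
$$R_n:=\tfrac12\sup_{g,g'\in S_n}\|g-g'\|_\infty,\qquad\hat f_n(x):=\tfrac12\Big(\sup_{g\in S_n}g(x)+\inf_{g\in S_n}g(x)\Big).$$
If $S_n$ is empty we take $R_n=0$; in that case, or if $R_n=\infty$, we take $\hat f_n=0$. Then $S_n\subseteq C_n$. The suprema are over sections of Borel sets, and so are universally measurable.

## C Constructive results

We begin with coverage. We use the Gaussian concentration bound $\mathbb P(|Z|>\sqrt d+z)\le e^{-z^2/2}$, for $Z\sim N(0,I_d)$ and $z\ge0$.

**Lemma C.1.** In any group to which they apply, $g$ fails each of (T2) and (T3) with $\mathbb P_g$-probability at most $\alpha$.

*Proof.* The probability of failing (T2) is at most $\sum_i1/(VN_i(g))\le(2a)^d/V\le\alpha$.

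For (T3), note that $\mathbb E\hat u=G_g^{\lambda_a}*\phi=:u$. The densities averaged in $\hat u$ are independent and bounded by $a^{d/2}$, so $\operatorname{Var}\hat u\le a^{d/2}u/m$ pointwise. Hence
$$\mathbb E(\sqrt{\hat u}-\sqrt u)^2\le\min(a^{d/2}/m,\ 2u).$$
Integrate the first bound over $[-3a,3a]^d$, and the second over its complement. As $m\le2^a$,
$$\mathbb EH^2(\hat u,u)\le(6a^{3/2})^d/m+4de^{-2a^2}\le(10a^2)^d/m.$$
Markov's inequality completes the proof. ∎

*Proof of Theorems 3.1(1) and 3.3(1).* By the choice of $\kappa$, and Lemma C.1,
$$\mathbb P_f(f\notin S_n)\le\gamma/2+\sum_{a\ge2}\sum_{h\ge1}6Q\alpha\le\gamma.$$

Now choose $\kappa'=\kappa'(\eta)$ so that, with probability at least $1-\eta$, $|Z_{j,k}|\le\kappa'\sqrt j$ for all $j,k$. Let $t:=(\kappa+\kappa')/\sqrt n$ and $p:=p(f)$. On this event, any $g\in S_n$, with profile $q$, satisfies $\Delta(p,q)\le t$ and $p_j(g-f)\le\min(p_j+q_j,t\sqrt j)$. By (2.1),
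$$\|g-f\|_\infty\le\tau\big(W(p,t)+W(q,t)\big)\le2\tau\,\Omega(p,t).$$
The same bound therefore holds for $R_n$. ∎

From here until the end of the proof of Theorem 3.1, we take $\mathcal F=\mathcal F_0$, and fix $s$ and $M$. Let $J$ be the least integer with $e_J^*\le\delta_n$, and set $\omega_n:=\omega_s(M_*,\delta_n)$. By Proposition 2.4, $\omega_n\asymp2^{J/2}\delta_n$, with constants depending only on $s$ and the basis.

We use windows $(a,h)$ with $h$ fixed and $a=J-h$. Then $d$ is bounded, $\log V=O(\log a)$, and interior groups satisfy
$$2\log m\sim2a\log2\sim n\delta_n^2. \tag{C.1}$$
Asymptotic notation is uniform over functions, cells and data.

For $x\in I_i$ and $B>0$, define
$$\ell_x(\vartheta):=n^{-1/2}\sum_{\Lambda_i}\vartheta_{j,k}\psi_{j,k}(x),\qquad\mathcal B(B):=\{\vartheta:|\vartheta_{j,k}|\le\sqrt nB2^{-j(s+1/2)}\}.$$
Thus $\ell_x(\theta_i(g))$ is the contribution of the window to $g(x)$. The norm of this functional satisfies
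$$|\ell_x|=O(2^{a/2}n^{-1/2})=O(\omega_n/\sqrt a). \tag{C.2}$$
In an interior cell, the definition of $\omega_s$ gives
$$\vartheta\in\mathcal B(B),\ \ |\vartheta|\le\sqrt n\,\delta\quad\Rightarrow\quad|\ell_x(\vartheta)|\le\omega_s(B,\delta). \tag{C.3}$$

The next lemma shows that one window determines the radius.

**Lemma C.2.** Given $\eta>0$, there is $h$, depending only on $s,\eta,\gamma$ and the basis, with the following property. For $f\in C_0^s(M)$, there are events $E_n$, with $\mathbb P_f(E_n)\to1$ uniformly, on which, for large $n$:

1. every $g\in S_n\cup\{f\}$ satisfies, in every cell,
$$\theta_i(g)\in\mathcal B((1+o(1))M_*),\qquad|X_i-\theta_i(g)|\le\sqrt{2\log N_i(g)}+o(\sqrt a);$$
2. in every group, $H^2(G_f^\lambda*\phi,G_g^\lambda*\phi)\le4V/m$ for all $g\in S_n$ and $0<\lambda\le\lambda_a$; and
3. taking the supremum over $g,g'\in S_n$, cells $i$, and $x\in I_i$,
$$R_n\le\tfrac12\sup|\ell_x(\theta_i(g)-\theta_i(g'))|+\eta\omega_n .$$

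*Proof.* Let $E_n$ be the event that $|Z_{j,k}|\le J\sqrt j$ for all $j,k$, and that $f$ passes (T2) and (T3) in this window. As $\alpha\to0$, its probability tends to one uniformly.

On $E_n$, for $g\in S_n$ and $l\le J-\sqrt J$,
$$|p_l(f)-p_l(g)|\le(J+\kappa)\sqrt{J/n}=O(J2^{-\sqrt J/2})\,e_l .$$
So Proposition 2.2 applies, and gives the first claim of part 1. In particular $|\theta_i(g)|=O(\sqrt a)$, so (T2) and (T3) apply in every group. The second claim of part 1 follows from (T2).

For $\lambda=\lambda_a$, part 2 follows from (T3) and the triangle inequality. For smaller $\lambda$, apply the Markov kernel $y\mapsto cy+\sqrt{1-c^2}Z$, with $c=\lambda/\lambda_a$. This cannot increase the Hellinger distance.

For part 3, bound the levels $j<J-h$ of $g-g'$ by (T1), and the levels $j>J+h$ by Proposition 2.2. By (2.1), for large $n$ they contribute at most
$$C(2^{-h/2}+2^{-hs/2})\,2^{J/2}\delta_n$$
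to $\|g-g'\|_\infty$, where $C$ depends only on $s$, $\gamma$ and the basis. It remains to take $h$ large. ∎

*Proof of Theorem 3.2(1) and (2).* We use our band with $\gamma=\frac12$, and work on $E_n$. For $g,g'\in S_n$, set $\vartheta:=\frac12(\theta_i(g)-\theta_i(g'))$, which lies in $\mathcal B((1+o(1))M_*)$. If cell $i$ is not interior, then $m=1$. So $|\vartheta|=o(\sqrt a)$, and $\ell_x(\vartheta)=o(\omega_n)$ by (C.2). We may therefore assume the cell is interior.

(1) Since $N_i\le m$, Lemma C.2 and (C.1) give $|\vartheta|\le(1+o(1))\sqrt n\delta_n$. By (C.3), $R_n\le(1+\eta+o(1))\omega_n$, and $\eta$ is arbitrary.

(2) In every cell of the group,
$$|\theta_i(f)|\le\sqrt d\,2^{h(s+1/2)}\varepsilon^{2\rho-1}\sqrt n\delta_n .$$
This is at most $\eta\sqrt n\delta_n$ if $\varepsilon^{2\rho-1}\le c:=\eta d^{-1/2}2^{-h(s+1/2)}$, which we now assume. Set $b:=(1+2\eta)\sqrt n\delta_n$. For large $n$, all $|X_i|\le b$, and $G_f^{\lambda_a}*\phi$ gives mass at most $1/m$ to $\{|y|>b\}$.

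The square roots of the masses which two densities give to a set differ by at most their Hellinger distance. So, by Lemma C.2, $G_g^{\lambda_a}*\phi$ gives this set mass at most $9V/m$. That mass is also at least
$$\frac{N_i(g)}m\,\bar\Phi\big(b-|\theta_i(g)|+O(1)\big),$$
where $\bar\Phi$ is the normal upper tail. Since $\bar\Phi(z)\gtrsim e^{-(z_++1)^2/2}$, we obtain
$$|X_i-\theta_i(g)|\le\sqrt{2\log N_i(g)}+o(\sqrt a)\le(b-|\theta_i(g)|)_++o(\sqrt a).$$
If $|\theta_i(g)|>b$, this bound and $|X_i|\le b$ give $|\theta_i(g)|\le b+o(\sqrt a)$. In either case,
$$|X_i-\theta_i(g)|+|\theta_i(g)|\le b+o(\sqrt a).$$

The same holds for $g'$. Applying the triangle inequality once through $X_i$ and once through $0$ gives $4|\vartheta|\le2b+o(\sqrt a)$. By (C.3), for large $n$,
$$R_n\le(1+3\eta)\,\omega_s(M_*,\delta_n/2)+\eta\omega_n\le(1+5\eta)\,\omega_s(M_*,\delta_n/2).$$
Replacing $\eta$ with $\eta/5$ finishes the proof. ∎

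## D Negative results

Our sharp lower bounds all come from one lemma. It compares two priors which cannot be told apart. Under the first a band must be narrow, while under the second the function cannot be estimated accurately.

**Lemma D.1.** Fix $h$ and $B<M_*$, and let $t_n$ be attainable at $(s,M)$. Suppose that, along a subsequence of $n$, we are given:

- an interior group of the window $(J-h,h)$, an integer $m'\le m$, and a point $x$ in one of its cells;
- finitely supported distributions $F$ on $\mathcal B(M)$ and $G$ on $\mathcal B(B)$; and
- sets $A_\pm\subset\mathbb R^d$ and $z_n>0$, with $\ell_x(\vartheta_+-\vartheta_-)\ge2z_n$ for all $\vartheta_\pm\in A_\pm$.

Let $G_\pm$ be the restrictions of $G$ to $A_\pm$. If
$$m'H^2(F*\phi,G*\phi)\to0,\qquad m'\int\min(G_+*\phi,\ G_-*\phi)\to\infty, \tag{D.1}$$
then $t_n\ge z_n$ for all large $n$ in the subsequence.

*Proof.* Suppose not, and pass to a subsequence on which $t_n<z_n$. Take $f^0$ and $g^0$ from Proposition 2.3, and choose $m'$ cells of the group. Define one prior by adding to $f^0$ the coefficients $n^{-1/2}\vartheta_i$ on these cells, with the $\vartheta_i$ drawn independently from $F$. Define a second in the same way from $g^0$ and $G$.

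The added coefficients have $k\ne0$, so they cannot decrease the profile. Hence the first prior is supported on $C_0^s(M)$. By Proposition 2.3(3), for large $n$ the second is supported on $C_0^{s'}(M')\subset\mathcal F_0$.

We have $n\|f^0-g^0\|_2^2=O(J2^{-\sqrt J})\to0$. Together with the first condition in (D.1), this shows that the total variation distance between the two marginal laws of the data tends to zero.

Consider a band which attains $t_n$. Its radius is at most $t_n$ with probability tending to one under the first prior, and so also under the second. By honesty, under the second prior its centre is within $t_n<z_n$ of the true function, with probability bounded away from zero.

At the translate $x_i$ of $x$ in cell $i$, the true function equals $g^0(x_i)+\ell_x(\vartheta_i)$. By thresholding the centre at each $x_i$, we can thus label the cells $+$ or $-$ so that, with probability bounded away from zero, every cell with $\vartheta_i\in A_\pm$ receives the label $\pm$.

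However, given the data the $\vartheta_i$ are independent, and either label for cell $i$ is wrong with conditional probability at least
$$\frac{\min(G_+*\phi,\ G_-*\phi)(X_i)}{(G*\phi)(X_i)}.$$
The $X_i$ are independent with density $G*\phi$. So the probability of making no error is at most $\big(1-\int\min(G_+*\phi,G_-*\phi)\big)^{m'}$, which tends to zero. This is a contradiction. ∎

*Proof of Theorem 3.2(3).* Let $(B,\delta)$ be $(M,\delta_n)$ or $(M_*,\delta_n/2)$, and fix $\lambda\in(0,1)$ and a small $\eta>0$. Take a function, and a point $x$, which attain $\omega_s(B,\delta)$ to within $\eta\omega_n$. The levels with $|j-J|>h$ contribute at most
$$\tau\sum_{|j-J|>h}2^{j/2}\min(\delta_n,e_j^*)\le\eta\omega_n,$$
for $h$ large and fixed. Discard these levels, translate by a multiple of $2^{-a}$ so that $x$ lies in an interior cell, and keep only the indices of that cell. We obtain a vector $v\in\mathcal B(B)$ with
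$$|v|\le\sqrt n\delta,\qquad\ell_x(v)\ge\omega_s(B,\delta)-2\eta\omega_n.$$

We apply Lemma D.1 with $m'=m$, $A_\pm=\{\pm\lambda v\}$ and $z_n=\lambda\ell_x(v)$. Let $G$ put mass $\pi$ at each of $\pm\lambda v$, and the rest at $0$. Then $G$ is supported on $\mathcal B(\lambda M_*)$, and the second quantity in (D.1) equals $2m\pi\bar\Phi(\lambda|v|)$.

In the first case, take $\pi=\frac12$ and $F=G$. By (C.1), that quantity is at least $m^{1-\lambda^2+o(1)}$, so (D.1) holds.

In the second case, take $\pi=m^{-3/4}$, and let $F$ be the point mass at $0$. This choice lies just below the detection boundary for sparse mixtures (Ingster, 1997; Donoho and Jin, 2004). As $|v|^2\le(\frac12+o(1))\log m$, the second quantity is at least $m^{(1-\lambda^2)/4+o(1)}$. Bounding $H^2$ by the chi-squared divergence,
$$mH^2(\phi,G*\phi)\le4m\pi^2\big(\cosh(\lambda^2|v|^2)-1\big)\le m^{-(1-\lambda^2)/2+o(1)}.$$
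So (D.1) holds again.

In both cases $t_n\ge\lambda(\omega_s(B,\delta)-2\eta\omega_n)$ for large $n$. Since $\omega_n=O(\omega_s(B,\delta))$, the result follows on letting $\eta\to0$ and $\lambda\to1$. ∎

We can now prove that our band is sharp. If it is wide for some data set, then two accepted functions are far apart. We turn their empirical distributions of coefficients into a prior which forces every honest band to be wide.

*Proof of Theorem 3.1(2).* Fix $\eta\in(0,\frac12)$, and set $\lambda:=1-\eta$ and $\xi:=\eta/2$. By Theorem 3.2(3), $t_n\ge\omega_n/3$ for large $n$. Apply Lemma C.2 with $\eta/3$ in place of $\eta$. It suffices to show that, for large $n$ and all $f\in C_0^s(M)$, we have $R_n\le(1+3\eta)t_n$ on $E_n$.

Suppose not. Along a subsequence, we may then fix a function $f$, a data set in $E_n$, functions $g,g'\in S_n$, a cell $i$ and a point $x\in I_i$, such that $\theta:=\theta_i(g)$ and $\theta':=\theta_i(g')$ satisfy
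$$|\ell_x(\theta-\theta')|\ge2(1+2\eta)t_n. \tag{D.2}$$
All of these objects are now deterministic. Write $X$ for the value of $X_i$, and set $N:=N_i(g)$ and $N':=N_i(g')$. We may assume $N\ge N'$. By Lemma C.2,
$$|X-\theta|\le\sqrt{2\log N}+o(\sqrt a),\qquad|X-\theta'|\le\sqrt{2\log N'}+o(\sqrt a). \tag{D.3}$$
From (C.2) and (D.2), $|\theta-\theta'|\gtrsim\sqrt a$. Hence $\log N\gtrsim a$, and the cell is interior.

*Step 1: the priors.* In the group of cell $i$, set $F:=G_f^\lambda$, $G_1:=G_g^\lambda$ and $G_2:=G_{g'}^\lambda$. For large $n$, $F$ is supported on $\mathcal B(M)$, and $G_1,G_2$ on $\mathcal B((1-\xi)M_*)$. By Lemma C.2,
$$H^2(F*\phi,G_\nu*\phi)=O(V/m),\qquad\nu=1,2. \tag{D.4}$$
Let $A_+$ and $A_-$ be the closed balls of radius $\sqrt d$ about $\lambda\theta$ and $\lambda\theta'$. Then
$$G_1(A_+)\ge N/m,\qquad G_2(A_-)\ge N'/m. \tag{D.5}$$

*Step 2: we may assume $N'\ge N^{\xi^2/2}$.* Suppose $N'<N^{\xi^2/2}$. Consider the $N$ atoms $\vartheta$ of $G_1$, counted with multiplicity, which come from the cube containing $\theta$. By (D.3), for large $n$ each satisfies
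$$|\vartheta-\lambda\theta'|\le\lambda(1+\xi)\sqrt{2\log N}+o(\sqrt a)\le(1-\xi)\sqrt{2\log N}.$$
Redefine $G_2$ to be the distribution obtained from $G_1$ by moving a fraction $\pi:=N^{\xi^2/2-1}$ of each of these atoms to $\lambda\theta'$.

Let $U$ be the likelihood ratio of $N(\lambda\theta',I)$ to $N(\vartheta,I)$. For $y\ge-1$ we have $(\sqrt{1+y}-1)^2\le\min(|y|,y^2)\le|y|^{1+\xi}$. So, under $N(\vartheta,I)$,
$$\mathbb E\big(\sqrt{1+\pi(U-1)}-1\big)^2\le\pi^{1+\xi}(1+\mathbb EU^{1+\xi})\le2\pi^{1+\xi}N^{\xi(1+\xi)(1-\xi)^2}.$$
By the joint convexity of $H^2$,
$$H^2(G_1*\phi,G_2*\phi)\le\frac{2N}m\,\pi^{1+\xi}N^{\xi(1-\xi)}\le\frac2m .$$
Thus (D.4) still holds, and $G_2$ is still supported on $\mathcal B((1-\xi)M_*)$. Moreover, (D.3) and (D.5) hold with $N'$ increased to $N^{\xi^2/2}$.

*Step 3: applying Lemma D.1.* Set $G:=\frac12(G_1+G_2)$ and $m':=\lfloor m/(aV)\rfloor$. By (D.4) and convexity, the first quantity in (D.1) is $O(1/a)$.

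For $|y-\lambda X|\le1$, (D.3) and (D.5) give
$$(G_+*\phi)(y)\ge\frac N{2m}\exp\Big(-\tfrac12\big(\lambda\sqrt{2\log N}+o(\sqrt a)\big)^2-O(1)\Big)=\frac{N^{1-\lambda^2}e^{-o(a)}}m,$$
where we have used $\log N=O(a)$. The same bound holds for $G_-$, with $N'$ in place of $N$. Since $m'/m=e^{-o(a)}$ and $\log N'\gtrsim a$, the second quantity in (D.1) is at least $(N')^{1-\lambda^2}e^{-o(a)}\to\infty$.

Exchanging $A_+$ and $A_-$ if necessary, Lemma D.1 now gives
$$t_n\ge\tfrac12\lambda|\ell_x(\theta-\theta')|-\sqrt d\,|\ell_x|\ge\big((1-\eta)(1+2\eta)-o(1)\big)t_n .$$
As $(1-\eta)(1+2\eta)>1$, this is a contradiction. ∎

Our last lower bound uses the second-moment method of Ingster (1987). Suppose the mean is shifted by one of $k$ orthogonal functions of norm $\mu$, chosen uniformly. Then the likelihood ratio has second moment
$$1+(e^{n\mu^2}-1)/k. \tag{D.6}$$
For independent shifts on disjoint sets of coordinates, these moments multiply.

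*Proof of Theorem 3.3(2).* Let $t:=c_1/\sqrt n$, with $c_1$ to be chosen. Take $q\in\mathcal P$ with $\Delta(p,q)\le t$, and set $b_j:=\min(q_j,t\sqrt j)$ and $S:=W(q,t)$. We may assume $S>0$. Fix $j_1>j_0$ with $2^{j_1}\ge100K$. Below, $c_2>0$ depends only on the basis.

*Priors with profiles $p$ and $q$.* Let $f_0$ have all its coefficients at level $j$ equal to $\min(p_j,q_j)$. For $j<j_1$, set $k_j:=0$. For $j\ge j_1$, draw the $k_j$ independently and uniformly from $0\le k<2^{j-2}$, so that $\psi_{j,k_j}$ is supported in $[0,\frac12)$. Let $\Pi_p$ be the law of the function obtained from $f_0$ by setting each coefficient $(j,k_j)$ to $p_j$. Define $\Pi_q$ likewise. These priors have profiles exactly $p$ and $q$.

*A hidden perturbation.* Let $J$ be the first level at which $\sum_{j\le J}2^{j/2}b_j\ge S/2$. If $J<j_1$, then $b_j\ge c_2S$ for some $j<j_1$, and we set $v:=b_j\psi_{j,1}$.

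If $J\ge j_1$, then $\sum_{j\ge J}2^{j/2}b_j\ge S/2$ and $S\le8t\sqrt J\,2^{J/2}$. Lemma A.1 gives a function with sup-norm at least $c_2S$, whose coefficients have Euclidean norm at most $2^{-J/2}S\le8t\sqrt J$. Its intervals $2^{-j}[k-K,k+K]$ all lie in one interval of length $4K2^{-J}$. Among the translates of that interval by multiples of $5K2^{-J}$, at least $2^J/(40K)$ lie in $[\frac12,\frac34]$. Let $v$ be a uniformly chosen one of the corresponding translates of the function.

Let $\Pi_q'$ be the law of $g-v$, where $g\sim\Pi_q$ is independent of $v$. The perturbation avoids all possible indices $(j,k_j)$, and $0\le b_j\le q_j$. So $\Pi_q'$ also has profile exactly $q$.

Any $g$ drawn from $\Pi_q$ and $g'$ drawn from $\Pi_q'$ satisfy $\|g-g'\|_\infty\ge c_2S$. If $J<j_1$, this is because $g-g'$ has a coefficient equal to $b_j$. Otherwise, it is because $g-g'=v$ on $[\frac12,1]$.

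*The priors cannot be told apart.* By (D.6), the likelihood ratio of each of the three marginal laws, with respect to $\mathbb P_{f_0}$, has second moment at most
$$e^{2c_1^2j_1^2}\ \prod_{j\ge j_1}\Big(1+\frac{e^{c_1^2j}-1}{2^{j-2}}\Big)\ \sup_{J\ge j_1}\Big(1+\frac{40K(e^{64c_1^2J}-1)}{2^J}\Big).$$
This tends to one as $c_1\to0$. Choose $c_1$ so that the three laws are within $\eta/2$ of each other in total variation.

By coverage, under $\Pi_p$ the band meets the support of $\Pi_q$ with probability at least $1-\gamma-\eta/2$. The same is true for the support of $\Pi_q'$. With probability at least $1-2\gamma-\eta$ it meets both, and then $2R_n\ge c_2W(q,t)$. As $q$ was arbitrary, the result holds with $c=\min(c_1,c_2/2)$. ∎

## E Conditions for adaptation

*Proof of Corollary 3.4.* For fixed $C>0$, we have $\chi_s(C/\sqrt n)\asymp r_n(s)$. So (2) implies (1), by Theorem 3.3(1).

Conversely, a band satisfying (1.1) has coverage at least $1-\gamma_1$ for large $n$, for some $\gamma_1<\frac12$. If it adapts, Theorem 3.3(2) with $\eta<1-2\gamma_1$ gives $\sup_{p\in\mathcal P(s,M)}\Omega(p,c/\sqrt n)=O(r_n(s))$. As $\Omega$ is monotone in $t$, (2) follows.

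Finally, if $\Delta(p,q)\le t$, then
$$W(q,t)-W(p,t)\le\|p-q\|_*\le W(q,t)+W(p,t).$$
Splitting the sum where $e_j$ crosses $t\sqrt j$ shows that $W(p,t)=O(\chi_s(t))$, uniformly over $p\le e$. Since $\chi_s$ is increasing near zero, (2) and (3) are equivalent. ∎

*Proof of Theorem 3.5.* Write $w(j):=j\rho_j$ and $L_j:=\log_2(1/\varepsilon_j)$, so that (3.1) says $L_j\rho_{w(j)}$ is bounded. Fix $(s,M)$. We check condition (2) of Corollary 3.4.

*Sufficiency.* Under (3.1), $L_j$ is bounded. Let $p$ and $q$ be profiles from $C_1^s(M)$ and $C_1^{s'}(M')$, with $\Delta(p,q)\le t$. Let $J\ge1$ be the least integer with $e_J\le t\sqrt J$. As $t\to0$, we have $e_J\asymp t\sqrt J$ and $2^{-Js}\asymp\chi_s(t)$. On the levels $l\le J/2$, (A.1) therefore applies with $\xi=O(2^{-J/4})$, and with any $\varepsilon_j$ in place of $\varepsilon$.

Let $j$ be the largest level with $w(j)\le J/2$, and $i$ the largest with $w(i)\le j/2$. Since $w(l+1)\le w(2l)\le2Aw(l)$, we have $J\le4Aw(j)$ and $j\le4Aw(i)$. Thus
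$$J/j\le4A\rho_j,\qquad\rho_j\le\rho_{w(j)},\qquad\rho_j=O(\rho_{w(i)}).$$

If $D$ is nonincreasing, the block of $q$ starting at $j$ shows that $D(l)\le O(1)$ for $l\ge J$. If $D$ is increasing, that block gives $D(j)\le L_j+O(\xi)$, and the block of $p$ starting at $i$ gives $D(w(i))\ge-L_i-O(\xi)$. The slope $\sigma$ of $D$ then satisfies
$$\sigma J\le\frac{2J}j\big(L_i+L_j+O(\xi)\big)=O\big(L_i\rho_{w(i)}+L_j\rho_{w(j)}+J\xi\big)=O(1).$$
In both cases $D(l)\le Cl/J$ for $l\ge J$, with $C$ independent of $p$, $q$ and $t$. For small $t$, it follows that
$$W(q,t)\le\sum_{l<J}2^{l/2}t\sqrt l+M\sum_{l\ge J}2^{-l(s-C/J)}=O(2^{-Js}),$$
as required.

*Necessity.* Suppose (3.1) fails. We will find a sequence of affine functions $D$, with $D(0)\le0$ and positive slopes tending to zero, and levels $T\to\infty$ with $D(T)\to\infty$, such that the spliced profiles (A.2) belong to $C_1^s(M)$ and $C_1^{s'}(M')$.

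This suffices. Indeed, let $t:=e_T'/\sqrt T$. Then $\Delta(p,q)\le t$, and $\log(1/t)\asymp T$ because $D(T)=o(T)$. Hence
$$\frac{\Omega(p,t)}{\chi_s(t)}\gtrsim\frac{2^{T/2}e_T'}{(e_T')^{2s/(2s+1)}}=\big(M2^{D(T)}\big)^{1/(2s+1)}\to\infty .$$

Suppose first that $L_j$ is nonincreasing. Take $i\to\infty$ with $L_i\rho_{w(i)}\to\infty$, and set
$$z:=w(i),\qquad T:=w(z),\qquad D(l):=L_i(l/z-1).$$
Then $D(T)=L_i(\rho_z-1)\to\infty$. For $j\le i$ we have $p_j\ge\varepsilon_ie_j\ge\varepsilon_je_j$, and for $j>i$ we have $p_{w(j)}=e_{w(j)}$. For $j\le z$ we have $q_j=e_j'$, and for $j>z$ we have $q_{w(j)}=e'_{w(j)}$. So both profiles belong to the required classes.

Suppose next that $L_j$ is nondecreasing. If $\rho_j$ is unbounded, the classes contain those defined by the constant sequence $\varepsilon_{j_0}$, and the first construction applies. If $\rho_j$ is bounded, then $L_j\to\infty$. In that case, let $z\to\infty$, and set
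$$D(l):=L_{j_0}l/z,\qquad T:=\lfloor zL_z/L_{j_0}\rfloor .$$
Then $p=e$, and $D(T)\ge L_z-o(1)\to\infty$. Also $D(l)\le L_l$ for all $l\le T$, so $q_l\ge\varepsilon_le_l'$ for every $l$. Again both profiles belong to the required classes. ∎
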